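\documentclass[11pt, draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Rc}{R_{\mathsf{c}}}
\newcommand{\Ru}{R_{\mathsf{u}}}
\newcommand{\Ropt}{R^\star_{\mathsf{u}}}
\newcommand{\Rave}{R^\star_{\mathsf{u\text{-}ave}}}
\newcommand{\Rwc}{R^\star_{\mathsf{u\text{-}wc}}}
\newcommand{\Rdc}{\bar{R}_{\mathsf{u\text{-}dc}}}
\newcommand{\RMN}{R_{\mathsf{MN}}}
\newcommand{\RMNc}{\breve{R}_{\mathsf{MN}}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\yv}{\mathbf{y}}

\begin{document}
\title{Information Theoretic Caching:\\ A Short Proof of the Multiplicative Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a network in which a server with $N$ files broadcasts to $L$ users, each with a cache of $\Rc$ files and with independent uniform requests. Lim, Wang, and Gastpar proved that decentralized caching is optimal within a factor of $4$ when requests vary from symbol to symbol, and within a factor of $4.7$ in the framework of Maddah-Ali and Niesen, where whole files are requested. We give one short, self-contained proof of both theorems, with the constants $2$ and $4$. The chain rule and the sum of an arithmetic progression show that, in either model, the update rate is at least
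$\frac12(1-\Rc/N)\min\{L,(N+1)/(\Rc+1)\}$.
The achievable rates are given by geometric sums, which can be compared with this expression directly.
\end{abstract}

\section{Introduction}
A server holds $N$ files of $k$ bits each. Before any request is known, it writes $k\Rc$ bits into the cache of each of $L$ users. It then learns the requests and broadcasts an update of $k\Ru$ bits. In decentralized caching, every user simply stores a random sample of the database. How much is lost by filling the caches in this way?

For uniform requests, Lim, Wang, and Gastpar~\cite{LWG} bounded the loss by a factor of $4$ when each user makes a new request for every symbol \cite[Theorem~6]{LWG}, and by a factor of $4.7$ when each user requests a whole file \cite[Theorem~9]{LWG}. Their proof starts from a single-letter cutset bound and evaluates it by a recursion over the files. It then locates the corner points of the resulting curve, reduces to these points by quasiconvexity, and estimates the ratio there. The last three steps are done separately for the two models.

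We prove both theorems, for all $N$, $L$, and $\Rc$, without these steps. Reveal the caches and the requested strings one user at a time, and charge each revealed item its full length. When the request of user $\ell$ is reached, $\ell$ caches and $\ell-1$ requested strings have been revealed, so at least
\[
N-\ell\Rc-(\ell-1)=(N+1)-\ell(\Rc+1)
\]
files' worth of uncertainty remains. A uniform request contains, on average, at least a fraction $1/N$ of it, and the update has to supply that much. These contributions form an arithmetic progression that reaches zero at $\ell=(N+1)/(\Rc+1)$. The same number bounds the geometric series in the rate of decentralized caching, so nothing is left to optimize.

Section~\ref{sec:setup} states the results for symbol-wise requests, and Section~\ref{sec:static} those for whole-file requests. Sections~\ref{sec:converse} and~\ref{sec:inner} prove the converse and inner bounds for both models together. Section~\ref{sec:conclusion} concludes, and the appendix contains the few lines that compare the bounds. The bounds of~\cite{LWG} for general sources and nonuniform requests are neither used nor reproved.

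\subsection{Previous results}
Coded caching is due to Maddah-Ali and Niesen~\cite{MN14,MN15}. For whole-file requests, the first gaps were $12$ for the worst case~\cite{MN14} and $72$ for the average case~\cite{NM17}. They were reduced to $4$ in~\cite{GR} and to $4.7$ in~\cite{LWG,WLG16}, respectively. The model with symbol-wise requests comes from~\cite{WLG15,LWG}.

Two later papers are closest to this one. Both treat whole-file requests and measure the gap from the improved scheme of~\cite{YMAexact}. Wang, Saeedi Bidokhti, and Wigger~\cite{WSW} obtain an average-case gap of $2.507$, by an analysis that ends with the numerical maximization of a function of two variables. Our chain rule step is their Lemma~1; see also~\cite{SWY}. For whole-file requests, our inequality~\eqref{eq:sum} is a weakening of their Theorem~3. Yu, Maddah-Ali, and Avestimehr~\cite{YMA} obtain $2.00884$ from a stronger converse, by examining its corner points, with a further argument for the average rate. For the worst case with $N\ge L(L+1)/2$, they also give a short calculation \cite[Section~IV-B]{YMA} that is our summation step with $N/\Rc$ in place of $(N+1)/(\Rc+1)$. Running through requests that cover the database is an idea from the cutset bound of~\cite{MN14}.

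What we add is the observation that the crude count above suffices. It makes the short summation valid for all parameters, it carries over to symbol-wise requests by a cyclic shift, and its outcome matches the decentralized rate of~\cite{LWG} within a factor of $2$. To our knowledge, this factor is new for symbol-wise requests. For whole-file requests we simplify the proof and improve the constant of~\cite{LWG}, but we do not reach the constants of~\cite{WSW,YMA}.

\subsection{Notation}
We write $[1:N]=\{1,\ldots,N\}$ and $(x)^+=\max\{x,0\}$, and take $0^0=1$. Entropies are in bits.

\section{Problem Setup and Main Results}\label{sec:setup}
The database $\Xv$ consists of independent uniform bits $X_i^{(n)}$, one for each \emph{position} $(n,i)\in[1:N]\times[1:k]$. A request sequence $\yv\in[1:N]^k$ selects the $k$-bit string
\[
\Xv[\yv]=\big(X_1^{(y_1)},\ldots,X_k^{(y_k)}\big).
\]
User $\ell\in[1:L]$ has a request sequence $\Yv_\ell=(Y_{\ell1},\ldots,Y_{\ell k})$ and wants $F_\ell=\Xv[\Yv_\ell]$. In a \emph{file selection network} (FSN) with uniform requests, $\Xv,\Yv_1,\ldots,\Yv_L$ are independent and each $\Yv_\ell$ is uniform on $[1:N]^k$. Let $\Yv=(\Yv_1,\ldots,\Yv_L)$. A code specifies
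\begin{itemize}
\item cache contents $M_1,\ldots,M_L$, each a function of $\Xv$ with at most $2^{k\Rc}$ values,
\item an update $M$, a function of $(\Xv,\Yv)$ with at most $2^{k\Ru}$ values, and
\item for each $\ell$, an estimate of $F_\ell$ computed from $(M_\ell,M,\Yv)$.
\end{itemize}
Let $P_e^{(k)}$ be the probability that some estimate is wrong. The pair $(\Rc,\Ru)$ is achievable if there are codes with $P_e^{(k)}\to0$ as $k\to\infty$. The rate--cache function $\Ropt(\Rc)$ is the least $\Ru$ for which $(\Rc,\Ru)$ lies in the closure of the set of achievable pairs.

For $\Rc\in[0,N]$ we use the abbreviations
\[
r=\frac{\Rc}{N},\qquad s=\frac{N+1}{\Rc+1},\qquad
\alpha=\Big(1-\frac1N\Big)(1-r),\qquad
G(a)=(1-r)\sum_{j=0}^{L-1}a^j .
\]
Note that $s\ge1$ and $N(1-\alpha)=1+\Rc-r$.

\subsection{Converse Bound}
The following bound is proved in Section~\ref{sec:converse}.
\begin{theorem}[FSN lower bound]\label{thm:lower}
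For FSNs with uniform requests and $\Rc\in[0,N]$,
\[
\Ropt(\Rc)\ge\tfrac12(1-r)\min\{L,s\}.
\]
\end{theorem}

\subsection{Inner Bound}
The next statement is \cite[Corollary~3]{LWG}. Section~\ref{sec:inner} gives a direct proof.
\begin{theorem}[Decentralized caching]\label{thm:inner}
For FSNs with uniform requests and $\Rc\in[0,N]$,
\[
\Ropt(\Rc)\le\Rdc(\Rc):=\frac{N-\Rc}{1+\Rc(1-1/N)}\,(1-\alpha^L)=G(\alpha).
\]
\end{theorem}

Comparing the two bounds gives \cite[Theorem~6]{LWG} with $2$ in place of $4$.
\begin{theorem}[Multiplicative gap]\label{thm:gap}
For FSNs with uniform requests, all $N,L\ge1$, and $\Rc\in[0,N)$,
\[
\frac{\Rdc(\Rc)}{\Ropt(\Rc)}\le2 .
\]
\end{theorem}
The comparison is made in the appendix.

\section{Results for the Framework of Maddah-Ali and Niesen}\label{sec:static}
In the \emph{static request model}, each $\Yv_\ell$ is instead uniform on the $N$ constant sequences. Thus user $\ell$ wants one whole file, whose index we denote by $Y_\ell$. The update may have a rate $\Ru(y)$ that depends on the value $y$ of $Y=(Y_1,\ldots,Y_L)$. The other definitions are unchanged. Minimizing $\mathsf{E}[\Ru(Y)]$ and $\max_y\Ru(y)$ defines the average and worst case rate--cache functions $\Rave(\Rc)$ and $\Rwc(\Rc)$.

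The decentralized rate of~\cite{MN15} is
\begin{equation}\label{eq:MN}
\RMN(\Rc)=\min\{G(1-r),\,N-\Rc\},
\end{equation}
where $G(1-r)=\frac{N-\Rc}{\Rc}\big(1-(1-\Rc/N)^L\big)$ for $\Rc>0$. Its lower convex envelope, obtained by memory sharing, is denoted by $\RMNc(\Rc)$.

\begin{remark}
The formula displayed for $\RMN$ in~\cite{LWG} shows only the first term of~\eqref{eq:MN}. The proof there uses both terms, and the companion paper \cite[Theorem~2]{WLG16} defines $\RMN$ as we do. No constant gap holds without the second term, since at $\Rc=0$ the first equals $L$ while $\Rave(0)\le N$.
\end{remark}

\begin{proposition}[Bounds for static requests]\label{prop:static}
For uniform static requests and $\Rc\in[0,N]$,
\[
\tfrac12(1-r)\min\{L,s\}\le\Rave(\Rc)\le\Rwc(\Rc)\le\RMN(\Rc).
\]
\end{proposition}
The middle inequality is immediate. The other two are proved in Sections~\ref{sec:converse} and~\ref{sec:inner}. In the appendix we deduce \cite[Theorem~9]{LWG} with $4$ in place of $4.7$, even without memory sharing.

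\begin{theorem}[Multiplicative gap for static requests]\label{thm:gap-static}
For uniform static requests, all $N,L\ge1$, and $\Rc\in[0,N)$,
\[
\frac{\RMNc(\Rc)}{\Rave(\Rc)}\le\frac{\RMN(\Rc)}{\Rave(\Rc)}\le4 .
\]
Hence the same holds with $\Rwc$ in place of $\Rave$.
\end{theorem}

\section{Proof of Converse Bounds}\label{sec:converse}
We prove Theorem~\ref{thm:lower} and the lower bound of Proposition~\ref{prop:static} together. In the static model, let $\Ru$ stand for $\mathsf{E}[\Ru(Y)]$, so that $H(M|\Yv)\le k\Ru$ in both models.

\smallskip\noindent{\bf Chain rule.}
Let $W_\ell$ consist of everything that precedes $F_\ell$ in the list $M_1,F_1,\ldots,M_L,F_L$. Then
\begin{align}
k\Ru&\ge I(M;M_1,F_1,\ldots,M_L,F_L\,|\,\Yv)\nonumber\\
&\ge\sum_{\ell=1}^L I(M;F_\ell\,|\,W_\ell,\Yv)\nonumber\\
&\ge\sum_{\ell=1}^L H(F_\ell\,|\,W_\ell,\Yv)-L\big(1+kP_e^{(k)}\big).\label{eq:chain}
\end{align}
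The last step is Fano's inequality, which applies because $W_\ell$ includes $M_\ell$.

\smallskip\noindent{\bf Cyclic shifts.}
Fix the requests of all users other than $\ell$. Then $W_\ell$ is a function of $\Xv$ alone. It consists of $\ell$ caches and $\ell-1$ strings of $k$ bits, so $H(W_\ell)\le k(\ell\Rc+\ell-1)$. For a request sequence $\yv$, let $\yv+t$ be the result of adding $t$ to every entry modulo $N$. The strings $\Xv[\yv+t]$, $t\in[1:N]$, together contain the whole database. Hence
\[
\sum_{t=1}^N H\big(\Xv[\yv+t]\,\big|\,W_\ell\big)\ge H(\Xv|W_\ell)
\ge k\big(N+1-\ell(\Rc+1)\big)^+ .
\]
Average this over $\yv$ drawn as $\Yv_\ell$, and over the other requests. In both models $\Yv_\ell$ is independent of $\Xv$ and the other requests, and $\Yv_\ell+t$ has the same distribution as $\Yv_\ell$. So each of the $N$ terms on the left averages to $H(F_\ell|W_\ell,\Yv)$. Substituting in~\eqref{eq:chain}, dividing by $k$, and letting $k\to\infty$ gives
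\begin{equation}\label{eq:sum}
\Ru\ge\frac{\Rc+1}{N}\sum_{\ell=1}^L(s-\ell)^+ .
\end{equation}
The right side is continuous in $\Rc$, so \eqref{eq:sum} also holds on the closure of the achievable set.

\smallskip\noindent{\bf Summation.}
If $L\le s$, the sum in~\eqref{eq:sum} is an arithmetic progression of $L$ nonnegative terms starting at $s-1$, so it is at least $L(s-1)/2$. If $L>s$, put $\theta=s-\lfloor s\rfloor$. The progression then has $s-\theta$ terms, from $s-1$ down to $\theta$, and its sum is
\[
\frac{(s-\theta)(s-1+\theta)}{2}=\frac{s(s-1)+\theta(1-\theta)}{2}\ge\frac{s(s-1)}{2}.
\]
Since $(\Rc+1)(s-1)/N=1-r$, we conclude that $\Ru\ge\frac12(1-r)\min\{L,s\}$.\hfill$\blacksquare$

\section{Proof of Inner Bounds}\label{sec:inner}
The ratio bounds in Theorems~\ref{thm:gap} and~\ref{thm:gap-static} do not depend on this section, which shows that the rates being compared are achievable. The placement and the grouping of bits are those of~\cite{LWG,MN15}. Standard random parity checks take the place of the typicality arguments of~\cite{LWG}. Fix $\epsilon>0$.

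\smallskip\noindent{\bf Cache encoding.}
Each user \emph{marks} each position independently with probability $r$ and stores the marked bits. The marks are part of the code and are known to everyone. With probability tending to one, no user stores more than $k(\Rc+\epsilon)$ bits; otherwise we declare an error.

\smallskip\noindent{\bf Update encoding and decoding.}
Let $\Sc$ be a set of users and $\Bc$ a set of positions determined by the marks and requests. Suppose that, with probability tending to one, each user in $\Sc$ lacks at most $k(\rho+\epsilon)$ of the bits in $\Bc$. The server sends the parities of $\lceil k(\rho+2\epsilon)\rceil$ independent uniformly random subsets of $\Bc$, which are also part of the code. A user in $\Sc$ has at most $2^{k(\rho+\epsilon)}$ candidates for the contents of $\Bc$, and a wrong candidate passes all checks with probability at most $2^{-k(\rho+2\epsilon)}$. So all users in $\Sc$ recover these contents with probability tending to one. We say that $\Bc$ is delivered to $\Sc$ at \emph{cost} $\rho$.

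In each model we deliver one set $\Bc_\Sc$ to each nonempty $\Sc\subseteq[1:L]$, at a cost of the form
\[
\rho_\Sc(a)=(1-r)(1-a)^{|\Sc|-1}a^{L-|\Sc|}.
\]
The sets $\Sc$ with smallest element $j+1$ contribute $(1-r)a^j$ in all, so the total cost is $G(a)$. Fixing a realization of the code whose error probability is at most the average, and then letting $\epsilon\to0$, shows that this total is an upper bound on the optimal rate. It remains to choose the sets.

\subsection{Proof of Theorem~\ref{thm:inner}}
Call user $\ell$ \emph{involved} in position $(n,i)$ if it marked the position or $Y_{\ell i}=n$. For a fixed position, the users are involved independently, each with probability $1-\alpha$. Let $\Bc_\Sc$ consist of the positions whose set of involved users is $\Sc$. Every position wanted by user $\ell$ lies in some $\Bc_\Sc$ with $\ell\in\Sc$.

User $\ell$ wants and lacks a given position with probability $(1-r)/N$. So for $\ell\in\Sc$, the position lies in $\Bc_\Sc$ and is unmarked by $\ell$ with probability $\rho_\Sc(\alpha)/N$. There are $N$ positions for each $i$, and the marks and requests are i.i.d.\ over $i$. By the law of large numbers, the cost is $\rho_\Sc(\alpha)$.\hfill$\blacksquare$

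\subsection{Proof of the upper bound in Proposition~\ref{prop:static}}
Fix $y$. Let $\Bc_\Sc$ have one part for each $\ell\in\Sc$, namely the positions of file $y_\ell$ that are marked by exactly the users in $\Sc\setminus\{\ell\}$. Every position that user $\ell$ wants and lacks lies in some $\Bc_\Sc$ with $\ell\in\Sc$. In $\Bc_\Sc$, user $\ell$ lacks only its own part. By the law of large numbers, the cost is $r^{|\Sc|-1}(1-r)^{L-|\Sc|+1}=\rho_\Sc(1-r)$, for each of the finitely many $y$. Alternatively, the whole database can be delivered to all users at cost $N-\Rc$.\hfill$\blacksquare$

\section{Concluding Remarks}\label{sec:conclusion}
The proof suggests a simple reading of the factor $2$. User $j+1$ contributes $(1-r)\alpha^j$ to the achievable rate and $\big(1-r-j(r+1/N)\big)^+$ to the lower bound~\eqref{eq:sum}. For small $r$ and large $N$, these are close to $e^{-x}$ and $(1-x)^+$ with $x=j(r+1/N)$, and the areas under the two curves are $1$ and $1/2$. We do not know whether $2$ is the best constant in Theorem~\ref{thm:gap}.

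\appendices
\section{Analysis of the Multiplicative Gaps}
For $a\in[0,1]$ we have $G(a)\le(1-r)L$, and for $a<1$ also $G(a)\le(1-r)/(1-a)$.

\subsection{Proof of Theorem~\ref{thm:gap}}
Adding $N(1-\alpha)=1+\Rc-r$ and $1-\alpha\ge r$ gives $(N+1)(1-\alpha)\ge\Rc+1$, that is, $1/(1-\alpha)\le s$. By Theorem~\ref{thm:lower},
\[
\Rdc(\Rc)=G(\alpha)\le(1-r)\min\{L,s\}\le2\Ropt(\Rc).\tag*{$\blacksquare$}
\]

\subsection{Proof of Theorem~\ref{thm:gap-static}}
By~\eqref{eq:MN}, the inequality $\max\{1,\Rc\}\ge(\Rc+1)/2$, and Proposition~\ref{prop:static},
\[
\RMNc(\Rc)\le\RMN(\Rc)\le(1-r)\min\Big\{L,\frac{N}{\max\{1,\Rc\}}\Big\}
\le2(1-r)\min\{L,s\}\le4\Rave(\Rc).\tag*{$\blacksquare$}
\]

\begin{thebibliography}{11}
\bibitem{LWG} S.~H. Lim, C.-Y. Wang, and M.~Gastpar, ``Information theoretic caching: The multi-user case,'' arXiv:1604.02333, 2016; \emph{IEEE Trans. Inf. Theory}, 2017. Statement numbers refer to the arXiv version of April 2016.
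\bibitem{MN14} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, pp.~2856--2867, 2014.
\bibitem{MN15} M.~A. Maddah-Ali and U.~Niesen, ``Decentralized coded caching attains order-optimal memory-rate tradeoff,'' \emph{IEEE/ACM Trans. Netw.}, 2015; arXiv:1301.5848.
\bibitem{NM17} U.~Niesen and M.~A. Maddah-Ali, ``Coded caching with nonuniform demands,'' \emph{IEEE Trans. Inf. Theory}, 2017.
\bibitem{GR} H.~Ghasemi and A.~Ramamoorthy, ``Improved lower bounds for coded caching,'' arXiv:1501.06003, 2015.
\bibitem{WLG16} C.-Y. Wang, S.~H. Lim, and M.~Gastpar, ``A new converse bound for coded caching,'' in \emph{Proc. Information Theory and Applications Workshop}, 2016; arXiv:1601.05690.
\bibitem{WLG15} C.-Y. Wang, S.~H. Lim, and M.~Gastpar, ``Information-theoretic caching: Sequential coding for computing,'' arXiv:1504.00553, 2015.
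\bibitem{YMAexact} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' arXiv:1609.07817, 2016.
\bibitem{WSW} C.-Y. Wang, S.~Saeedi Bidokhti, and M.~Wigger, ``Improved converses and gap results for coded caching,'' arXiv:1702.04834, 2017.
\bibitem{SWY} S.~Saeedi Bidokhti, M.~Wigger, and A.~Yener, ``Benefits of cache assignment on degraded broadcast channels,'' arXiv:1702.08044, 2017.
\bibitem{YMA} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' arXiv:1702.04563, 2017.
\end{thebibliography}

\end{document}
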